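\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathrm d}
\title[An explicit metric forcing unbounded mean curvature]
{An explicit bounded curvature metric without isometric immersions of bounded mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53C20, 53C21}
\keywords{Isometric immersions, mean curvature, bounded curvature,
geodesic coordinates, Jacobian equations}

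\begin{document}
\begin{abstract}
We give a short proof of Cheng's theorem that $\R^n$, $n\ge2$, carries a
complete metric with curvature norm at most one and injectivity radius at
least one, all of whose Euclidean isometric immersions of class $C^2$ have
unbounded mean curvature. The metric is written down in geodesic
coordinates in terms of one function of one variable. Its curvature
oscillates on thin horizontal strips at a sequence of scales. If the mean
curvature were bounded, the tangent frame would be Lipschitz, while the
supremum of its squared horizontal difference quotients would grow by a
fixed amount at every small scale. The estimate does not involve the
dimension of the target.
\end{abstract}
\maketitle

\section{Introduction}

A manifold with small curvature and large injectivity radius may be forced
to bend arbitrarily sharply, however it is placed in Euclidean space.
Cheng~\cite{Cheng} proved this in the form stated below. The purpose of
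this note is to give a simpler proof.

Let $\delta_n$ denote the standard metric of $\R^n$. For an isometric
immersion of an $n$-manifold, $A$ is the second fundamental form and
$H=n^{-1}\tr A$ is the mean curvature vector. Tensors are measured in the
Hilbert--Schmidt norm, and $\inj$ is the infimum of the injectivity radius
over all points.

\begin{theorem}[Cheng]\label{thm:main}
Let $n\ge2$. Then $\R^n$ carries a smooth complete metric $G_n$ with
\[
 0.9\delta_n\le G_n\le1.1\delta_n,\qquad
 \sup|\Rm_{G_n}|\le1,\qquad \inj(\R^n,G_n)\ge1,
\]
such that $\sup|H|=\infty$, and hence $\sup|A|=\infty$, for every $N$ and
every $C^2$ isometric immersion $F:(\R^n,G_n)\to\R^N$.
\end{theorem}

Such immersions, and even embeddings, exist by Nash's
theorem~\cite{Nash}. Yau asked in~\cite[Problem~52]{Yau} whether an
embedding with bounded mean curvature can be found when the Ricci
curvature is bounded and the injectivity radius is positive. The theorem
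shows that it cannot, in any dimension $n\ge2$. A second counterexample of
Cheng~\cite{Cheng2}, for $n\ge4$, relies on unbounded full curvature and so
does not give Theorem~\ref{thm:main}.

Our metric, in coordinates $(x,y,z)\in\R\times\R\times\R^{n-2}$, is
\begin{equation}\label{eq:metric}
 G_n=\dd x^2+f(x,y)^2\,\dd y^2+|\dd z|^2,\qquad
 f(x,y)=1-\frac{\sin(\lambda(y)x)}{25\,\lambda(y)^2}.
\end{equation}
The intrinsic bounds hold for \emph{every} smooth function
$\lambda:\R\to[1,\infty)$, because their proof never differentiates $f$
in $y$. We are therefore free to make $\lambda$ as irregular as the
obstruction requires. For an isometric immersion $F$, the tangent fields
$X=F_x$ and $Y=F_y/f$ satisfy $Y\cdot\dd X=f_x\,\dd y$, so that
\[
 \int_{\partial Q}Y\cdot\dd X=\frac1{25}\int_Q\sin(\lambda(y)x)\,\dd x\,\dd y
\]
for squares $Q$ in the plane $z=0$. A bound on $H$ makes $(X,Y)$
Lipschitz. We choose $\lambda$ so that this equation has no Lipschitz
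solution.

The reduction to a Jacobian equation, through a tangent frame and the
scalar Gauss equation, is Cheng's; the frame identity itself is
classical~\cite[Chapter~5]{Helein}. The idea of defeating a Jacobian
equation by oscillations on nested thin rectangles, which force a map to
stretch more and more, is due to Burago and Kleiner~\cite{BK}; see also
McMullen~\cite{McMullen}. It was developed by Dymond, Kalu\v za and
Kopeck\'a~\cite{DKK}, and Tak\'a\v c~\cite{Takac} extended it to sums of
Jacobians of Lipschitz maps by means of Stokes' formula. Our
Lemma~\ref{lem:boundary} is a mean-square form of the boundary estimates
in~\cite{Takac} and~\cite[Lemma~2.2]{Cheng}, and the expansion of squares
in~\eqref{eq:expand} also appears in~\cite[Appendix~A]{Cheng}. Working with
an almost maximal directional derivative is familiar from
Preiss~\cite{Preiss}. An energy increment over separated frequencies was
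recently used for a different Jacobian problem by Suragan~\cite{Suragan}.

The simplification relative to~\cite{Cheng} has two sources. First, we
keep the boundary estimate in integrated form and take suprema over a
whole horizontal band. The single inequality~\eqref{eq:increment} then
replaces the bilipschitz dichotomy, the tree of rectangles, and the
representation cost. Second, in geodesic coordinates the density can be
integrated by hand. No Poisson potentials or gluing of blocks are needed,
and the injectivity radius is estimated by Rolle's theorem and
Klingenberg's lemma. Only textbook facts are quoted in the proof.

Section~\ref{sec:analytic} defines $\lambda$ and proves the analytic
statement. Section~\ref{sec:metric} checks the intrinsic bounds, and
Section~\ref{sec:immersion} completes the proof. Section~\ref{sec:scope}
contains two remarks on its scope.

\section{A Jacobian obstruction on horizontal strips}\label{sec:analytic}

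Lengths in this section are Euclidean. For integers $k\ge0$ put
$s_k=10^{-k^2}$ and $r_k=10^{-k^2-k}$, so that
\begin{equation}\label{eq:scales}
 s_k=10^{-k}r_{k-1},\qquad r_k=10^{-k}s_k\qquad(k\ge1).
\end{equation}
For $k\ge1$, a \emph{$k$-interval} is an interval $[t,t+r_k]$ with
$t\in s_k\mathbb Z$ and $t\ge k$. A \emph{$k$-square} is a square
$[ir_k,(i+1)r_k]\times I$, where $i\in\mathbb Z$ and $I$ is a
$k$-interval.

Choose smooth functions $\psi_k:\R\to[0,1]$ that vanish outside the
$k$-intervals and equal one on the middle nine tenths of each. Define
\[
 \lambda_0=1,\qquad
 \lambda_k=(1-\psi_k)\lambda_{k-1}+\psi_k\frac{\pi}{r_k},\qquad
 \lambda=\lim_{k\to\infty}\lambda_k,\qquad
 \rho(x,y)=\sin(\lambda(y)x).
\]
Since $\lambda=\lambda_{k-1}$ on $(-\infty,k)$, the function $\lambda$ is
smooth, and $\lambda\ge1$.

\begin{proposition}\label{prop:analytic}
Let $h=(X,Y):\R^2\to\R^N\times\R^N$ be a $C^1$ map such that
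\begin{equation}\label{eq:jacobian}
 \int_{\partial Q}Y\cdot\dd X=\int_Q\rho
\end{equation}
for all squares $Q$, with counterclockwise boundary. If $m\ge1$ is an
integer and $h$ is $L$-Lipschitz on the band $B_m=\R\times[m,m+1)$, where
$L>0$, then $m\le512L^4$.
\end{proposition}

Put $\tau=(1,0)$ and write
\[
 D_kh(p)=\frac{h(p+r_k\tau)-h(p)}{r_k}
\]
for the horizontal difference quotient at scale $r_k$. The next lemma says
that $D_kh$ is far from constant on the boundary of each $k$-square.

\begin{lemma}\label{lem:boundary}
Under the hypotheses of Proposition~\ref{prop:analytic}, every $k$-square
$Q\subset B_m$ and every $v\in\R^{2N}$ satisfy
\[
 \frac1{4r_k}\int_{\partial Q}|D_kh-v|^2\,\dd s\ge\frac1{256L^2}.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$ and $Q=[ir,(i+1)r]\times I$. For $j>k$, the endpoints of $I$
are multiples of $s_j$, so the $j$-intervals cover at most the fraction
$r_j/s_j=10^{-j}$ of $I$. These fractions sum to less than $1/10$. Hence
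$\lambda=\pi/r$ on at least four fifths of $I$. For such $y$, the integral
of $(-1)^i\rho(x,y)$ over $ir\le x\le(i+1)r$ equals $2r/\pi$. For all other
$y$ it is at least $-r$. Thus
\[
 (-1)^i\int_Q\rho\ge\Bigl(\frac45\cdot\frac2\pi-\frac15\Bigr)r^2
 \ge\frac{r^2}4.
\]
The same holds for the $k$-square $Q+r\tau$, with the opposite sign. The
integrals of $\rho$ over $Q$ and $Q+r\tau$ therefore differ by at least
$r^2/2$.

Let $X^+=X(\cdot+r\tau)$, $Y^+=Y(\cdot+r\tau)$, and $v=(a,b)$. By
\eqref{eq:jacobian} and integration by parts along the closed curve
$\partial Q$,
\begin{align*}
 \int_{Q+r\tau}\rho-\int_Q\rho
 &=\int_{\partial Q}(Y^+-Y)\cdot\dd X^+-(X^+-X)\cdot\dd Y\\
 &=r\int_{\partial Q}(D_kY-b)\cdot\dd X^+-(D_kX-a)\cdot\dd Y.
\end{align*}
The constants $a,b$ may be inserted because $\dd X^+$ and $\dd Y$
integrate to zero. It follows that
$r^2/2\le2Lr\int_{\partial Q}|D_kh-v|\,\dd s$. So the mean of $|D_kh-v|$
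over $\partial Q$ is at least $1/(16L)$, and the Cauchy--Schwarz
inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Set $M_k=\sup_{B_m}|D_kh|^2$, so that $0\le M_k\le L^2$. We claim that
\begin{equation}\label{eq:increment}
 M_k\ge M_{k-1}+\frac1{256L^2}-8L^2\,10^{-k}\qquad(1\le k\le m).
\end{equation}
Summing over $k$ then gives $m/(256L^2)\le2L^2$, as required.

Fix $q=(x_0,y_0)\in B_m$ and put $v=D_{k-1}h(q)$. Let $t$ be the largest
multiple of $s_k$ not exceeding $y_0$. Since $t\ge m\ge k$, the interval
$I=[t,t+r_k]$ is a $k$-interval, and $I\subset[m,m+1)$. Let $Q$ be a
$k$-square in $\R\times I$ that meets the line $x=x_0$. Every $p\in Q$ has
$|p-q|\le2s_k$. As $D_{k-1}h$ is $(2L/r_{k-1})$-Lipschitz on $B_m$,
\eqref{eq:scales} gives
\begin{equation}\label{eq:close}
 |D_{k-1}h(p)-v|\le4L\,10^{-k}\qquad(p\in Q).
\end{equation}

Let $\nu$ be the integer $r_{k-1}/r_k$, and put
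$w_i(p)=D_kh(p+ir_k\tau)$ for $0\le i<\nu$. By telescoping, the mean of
these $\nu$ vectors is $D_{k-1}h(p)$. Hence
\begin{equation}\label{eq:expand}
 M_k\ge\frac1\nu\sum_i|w_i(p)|^2
 =|v|^2+2v\cdot\bigl(D_{k-1}h(p)-v\bigr)+\frac1\nu\sum_i|w_i(p)-v|^2.
\end{equation}
Average over $p\in\partial Q$. The middle term on the right is at least
$-8L^2\,10^{-k}$, by~\eqref{eq:close} and $|v|\le L$. The average of the
last term is at least $1/(256L^2)$, by Lemma~\ref{lem:boundary} applied to
the $k$-squares $Q+ir_k\tau$. Taking the supremum over $q$
proves~\eqref{eq:increment}.
\end{proof}

\section{A complete metric in geodesic coordinates}\label{sec:metric}

Define $G_n$ by~\eqref{eq:metric}, with the function $\lambda$ of
Section~\ref{sec:analytic}. Since $\lambda\ge1$,
\begin{equation}\label{eq:f}
 |f-1|\le\tfrac1{25},\qquad |f_x|\le\tfrac1{25},\qquad
 f_{xx}=\tfrac1{25}\rho.
\end{equation}
The first bound gives $0.9\delta_n\le G_n\le1.1\delta_n$, and therefore
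completeness. The metric is the product of a flat factor and a surface of
Gaussian curvature $K=-f_{xx}/f$. Consequently
\begin{equation}\label{eq:curvature}
 |\Rm_{G_n}|=|\Scal_{G_n}|=2|K|\le\tfrac1{12}.
\end{equation}

For the injectivity radius we use Klingenberg's lemma together with
Rauch's comparison theorem, in the following standard form: in a complete
manifold with sectional curvature at most one, a point with injectivity
radius $r<\pi$ is the base point of a geodesic loop of length $2r$
\cite[Chapter~13, Proposition~2.12, and Chapter~10, Theorem~2.3]{doCarmo}.

\begin{proposition}\label{prop:inj}
We have $\inj(\R^n,G_n)\ge\pi$.
\end{proposition}

\begin{proof}
It suffices to show that every geodesic loop has length at least $2\pi$.
Parametrize such a loop by arclength. Its $z$-component is affine, hence
constant, and the other components satisfy
\[
 \dot x^2+f^2\dot y^2=1,\qquad \ddot x=ff_x\,\dot y^2.
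\]
Thus $|\ddot x|\le|f_x|/f\le1/24$. By Rolle's theorem, $\dot x=0$ at some
time, and $\dot y=0$ at some other time, at which $|\dot x|=1$. The length
of the loop is therefore at least $24$.
\end{proof}

\section{The immersion obstruction in all dimensions}\label{sec:immersion}

Let $F:(\R^n,G_n)\to\R^N$ be a $C^2$ isometric immersion. We first recall
why the scalar Gauss equation holds at this regularity; compare
\cite[Lemma~4.3]{Cheng}.

\begin{lemma}\label{lem:gauss}
At every point, $|A|^2=n^2|H|^2-\Scal_{G_n}$.
\end{lemma}

\begin{proof}
Differentiating $F_i\cdot F_j=(G_n)_{ij}$ once shows that
$F_{ij}\cdot F_k$ is the Christoffel symbol $\Gamma_{ij,k}$. This is the
Gauss formula $F_{ij}=\sum_l\Gamma_{ij}^lF_l+A_{ij}$. The identity
\[
 \partial_l(F_{ij}\cdot F_k)-\partial_j(F_{il}\cdot F_k)
 =F_{ij}\cdot F_{kl}-F_{il}\cdot F_{jk}
\]
is clear for smooth maps, and holds in distributions for $C^2$ maps by
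mollification. Here the left side is the smooth function
$\partial_l\Gamma_{ij,k}-\partial_j\Gamma_{il,k}$ and the right side is
continuous, so it holds pointwise. Substituting the Gauss formula on the
right gives the Gauss equation in coordinates, and two contractions give
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The intrinsic properties were established in Section~\ref{sec:metric}.
The orthonormal fields $e_1=\partial_x$ and $e_2=f^{-1}\partial_y$ satisfy
\[
 \nabla e_1=f_x\,\dd y\otimes e_2,\qquad
 \nabla e_2=-f_x\,\dd y\otimes e_1.
\]
Restrict $X=\dd F(e_1)$ and $Y=\dd F(e_2)$ to the plane $z=0$. These maps
are $C^1$, and the Gauss formula reads
\begin{equation}\label{eq:frame}
 \dd X=Yf_x\,\dd y+A(\cdot,e_1),\qquad
 \dd Y=-Xf_x\,\dd y+A(\cdot,e_2).
\end{equation}
In particular $Y\cdot\dd X=f_x\,\dd y$. By Green's theorem
and~\eqref{eq:f}, the map $h=(5X,5Y)$ satisfies~\eqref{eq:jacobian}.

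For a Euclidean unit vector $w\in\R^2$, equations~\eqref{eq:frame}
and~\eqref{eq:f}, followed by Lemma~\ref{lem:gauss}
and~\eqref{eq:curvature}, give
\[
 |\dd h(w)|^2\le25\bigl(2f_x^2+1.1|A|^2\bigr)\le3+28n^2|H|^2.
\]
The band $B_m$ is convex, so this bounds the Lipschitz constant of $h$
on it. Proposition~\ref{prop:analytic} now yields
\begin{equation}\label{eq:growth}
 3+28n^2\sup_{B_m\times\{0\}}|H|^2\ge\sqrt{m/512}
 \qquad\text{for every integer }m\ge1.
\end{equation}
Hence $H$ is unbounded, and so is $A$.
\end{proof}

\section{The target dimension and curvature derivatives}\label{sec:scope}

\begin{remark}
The lower bound~\eqref{eq:growth} is independent of $N$, whereas the one
in~\cite[Section~4]{Cheng} weakens as $N$ grows. In fact only the inner
product of the target was used above. The same proof therefore shows that
$(\R^n,G_n)$ has no $C^2$ isometric immersion of bounded mean curvature
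into any real Hilbert space.
\end{remark}

\begin{remark}
Cheng's planar metric is conformal and $C^1$-close to $\delta_2$ in its
coordinates. Theorem~\ref{thm:main} does not ask for these properties, and
we do not control $f_y$. Both examples have unbounded curvature
derivative; for ours, $K_x(0,y)=-\lambda(y)/25$. They are thus consistent
with Petrunin's embedding theorem~\cite{Petrunin}, whose hypotheses include
bounds on all covariant derivatives of the curvature.
\end{remark}

\end{document}
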